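# Matchings and the cohomology of real toric manifolds over graph cubeahedra and type B graph associahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park, Park and Park expressed the Betti numbers of the real toric manifold over a graph cubeahedron in terms of $b$-numbers. We extend their formula to a family of polytopes interpolating between graph cubeahedra and graph associahedra of type B. This solves, for every graph, the type B problem that they left open. The proof uses the Gallai–Edmonds decomposition where shellability fails. We also present the cohomology ring over $\mathbb Z[1/2]$ for every graph cubeahedron, strengthen their equality of Betti numbers for a forest and its line graph to a ring isomorphism, and prove the converse.

## 1. Introduction

Let $G$ be a finite simple graph with vertex set $V$, and put $n=|V|$. A *tube* is a nonempty set $I\subseteq V$ with $G[I]$ connected. Write $\kappa(G)$ for the number of components and $o(G)$ for the number of components of odd size. A graph is *even* (*odd*) if all its components have even (odd) size. A set $S\subseteq V$ is called even or odd if $G[S]$ is.

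The invariants $a$ and $b$ equal $1$ on the null graph. We set $a(G)=0$ if $G$ is not even, and $b(G)=0$ if $G$ is not odd. In the remaining cases,
$$a(G)=-\sum_{S\subsetneq V}a(G[S]),\qquad b(G)=-\sum_{S\subsetneq V}b(G[S]).$$
Both are multiplicative over components.

Let $\triangle_G$ and $\square_G$ be the graph associahedron and the graph cubeahedron. Write $X^{\mathbb R}(P)$ for the real toric manifold of a Delzant polytope $P$, and put $\Lambda=\mathbb Z[1/2]$.

### Previous results

Choi and Park [CP1] proved that $\beta^i(X^{\mathbb R}(\triangle_G))=\sum_{|S|=2i}|a(G[S])|$. The main theorem of Park, Park and Park [PPP, Theorem 1.2] is
$$\beta^i(X^{\mathbb R}(\square_G))=\sum_{|S|+\kappa(G[S])=2i}|b(G[S])|. \tag{1}$$
They deduced [PPP, Theorem 1.3] that, for a forest $G$ with line graph $L(G)$,
$$\beta^i(X^{\mathbb R}(\triangle_G))=\beta^i(X^{\mathbb R}(\square_{L(G)}))\quad\text{for all } i. \tag{2}$$

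In [PPP, §7] they introduced graph associahedra of type B. They left the Betti numbers open, observing that the relevant poset is not shellable for the star $K_{1,4}$. The case of complete graphs had been solved in [CPP].

Later work treats pseudograph associahedra [PP], chordal nestohedra [CY2], and inequalities for $a$-numbers [CY3, CY4]. General descriptions of cup products are given in [CP3, F], and the rings for complete graphs in types A and B are computed in [CY1, Y]. To my knowledge, the type B problem for general graphs has remained open, and the three theorems below are new.

### New results

Fix $R\subseteq V$. Starting with the cube $[-1,1]^V$, truncate in increasing order of dimension all faces
$$\{x: x_v=\epsilon_v \text{ for } v\in I\},$$
where $I$ is a tube, $\epsilon\in\{\pm1\}^I$, and $\epsilon_v=+1$ for $v\notin R$. The new facet has normal vector $\sum_{v\in I}\epsilon_v\mathbf e_v$. Call the resulting Delzant polytope $\square_{G,R}$, and put $X_{G,R}=X^{\mathbb R}(\square_{G,R})$.

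Then $\square_{G,\emptyset}=\square_G$, and $\square_{G,V}$ is the graph associahedron of type B. For $U\subseteq V$, define the restricted Tutte–Berge deficiency
$$\delta_G(U)=\max_{U'\subseteq U}\bigl(o(G-U')-|U'|\bigr).$$
It is nonnegative and congruent to $n$ modulo $2$.

**Theorem A.** *For every graph $G$ and every $R\subseteq V$,*
$$\beta^i(X_{G,R})=(-1)^i\sum_{S\subseteq V}\ \sum_{\substack{U\subseteq S\cap R\\ |S|+\delta_{G[S]}(U)=2i}}2^{|S\cap R|-|U|}\;b(G[S\setminus U]).$$
*Moreover $H^i(X_{G,R};\mathbb Z)\cong\mathbb Z^{\beta^i}\oplus(\mathbb Z/2)^{\tau_i}$. Here $\tau_0=0$ and $\tau_{i+1}=h_i-\beta^i-\tau_i$, where $(h_i)$ is the $h$-vector of $\square_{G,R}$.*

The case $R=\emptyset$ is (1). The case $R=V$ solves the type B problem.

**Theorem B.** *For every graph $G$, the graded-commutative $\Lambda$-algebra $H^*(X^{\mathbb R}(\square_G);\Lambda)$ has the following presentation.*

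- *For each tube $I$ of odd size there are generators $y_{I,j}$, $1\le j\le |b(G[I])|$, of degree $(|I|+1)/2$.*
- *The relations are $y_{I,j}\,y_{J,l}=0$ whenever $I\cup J$ is a tube.*

**Theorem C.** *For a graph $G$, the following are equivalent.*

1. *$G$ is a forest.*
2. *$H^*(X^{\mathbb R}(\triangle_G);\Lambda)\cong H^*(X^{\mathbb R}(\square_{L(G)});\Lambda)$ as graded rings.*
3. *$X^{\mathbb R}(\triangle_G)$ and $X^{\mathbb R}(\square_{L(G)})$ have the same Betti numbers.*

The main step is Theorem 4.1. There we resolve a chain complex by pieces indexed by vertex sets $U$, and group the pieces by the Gallai–Edmonds decomposition of an auxiliary graph $G^U$. Grouping by Gallai–Edmonds type was used for a different homology computation by Linusson, Shareshian and Welker [LSW].

## 2. Quoted results

**Real toric manifolds.** Let $P$ be a Delzant polytope with normal fan in $\mathbb R^V$, and let $X=X^{\mathbb R}(P)$. Let $K$ be the simplicial sphere of the fan. For $S\subseteq V$, let $K_S$ be the full subcomplex on the rays whose primitive generator $\rho$ has $\sum_{v\in S}\rho_v$ odd.

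The group $\{\pm1\}^V$ acts on $X$. Let $H_S(X)\subseteq H^*(X;\Lambda)$ be the submodule on which it acts by the character $g\mapsto\prod_{v\in S}g_v$. Writing $\ominus$ for symmetric difference, we have
$$H^*(X;\Lambda)=\bigoplus_S H_S(X),\qquad H_S^i(X)\cong\widetilde H^{i-1}(K_S;\Lambda),\qquad H_S\cdot H_{S'}\subseteq H_{S\ominus S'}. \tag{3}$$
The middle formula is due to Suciu–Trevisan and Choi–Park; see [ST, CP2]. Indeed, $X$ is glued from $2^n$ copies of $P$, and the $S$-part of its cellular cochain complex is the cochain complex of $P$ relative to the union of the facets belonging to $K_S$.

If every $K_S$ has torsion-free integral cohomology, then the torsion of $H^*(X;\mathbb Z)$ is annihilated by $2$ [CC, Theorem 1.1]. Also $\dim H^i(X;\mathbb F_2)=h_i(P)$ [DJ].

**Even sets** [CP1, §§4–5]. Let $\mathcal E(G)$ be the poset of even subsets of $V$, including $\emptyset$. If $G$ is connected, then $\mathcal E(G)\cup\{V\}$ is pure and shellable of length $\lceil n/2\rceil$.

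For any $G$, the group $\{\pm1\}^V$ acts on $X^{\mathbb R}(\triangle_G)$ through its torus. With $H_S$ defined as above,
$$H_S(X^{\mathbb R}(\triangle_G))\ \text{ is free of rank } |a(G[S])| \text{ and lies in degree } |S|/2. \tag{4}$$
For freeness, see also [PPP, Remark 5.5].

**The Gallai–Edmonds theorem** [LP, §3.2]. For a graph $H$, let $\operatorname{def}(H)$ be the number of vertices missed by a maximum matching. A nonempty graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching.

Let $D$ be the set of vertices of $H$ missed by some maximum matching. Let $A$ be the set of vertices outside $D$ with a neighbour in $D$. Then:

- The components of $H[D]$ are factor-critical.
- Every maximum matching contains a perfect matching of $H-(D\cup A)$, matches all but one vertex of each component of $H[D]$ within that component, and matches $A$ into distinct components of $H[D]$.
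- $\operatorname{def}(H)=\kappa(H[D])-|A|$.

We also use the elementary fact that, for any vertex set $Y$, every matching misses at least $o(H-Y)-|Y|$ vertices in the odd components of $H-Y$.

## 3. Reduction to chains of even sets

Let $C(G)$ be the integral chain complex whose basis in degree $p\ge0$ consists of the chains
$$\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_p$$
in $\mathcal E(G)$. Its differential is $\sum_{j=1}^p(-1)^j(\text{omit } I_j)$. Thus $C(G)$ is the relative chain complex of the pair of order complexes $(\mathcal E(G),\mathcal E(G)\setminus\{\emptyset\})$.

Since $\mathcal E(G_1\sqcup G_2)=\mathcal E(G_1)\times\mathcal E(G_2)$, the Eilenberg–Zilber shuffle map is a quasi-isomorphism
$$C(G_1)\otimes C(G_2)\longrightarrow C(G_1\sqcup G_2). \tag{5}$$
It is compatible with inclusions of induced subgraphs.

For $T\subseteq V$, put
$$C(G,T)=C(G)\Big/\sum_{v\in T}C(G-v).$$
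A basis consists of the chains with $I_p\supseteq T$. Since $|I_p|\ge 2p$,
$$C_p(G,T)=0\quad\text{if } 2p>n. \tag{6}$$

The next lemma reformulates results of [CP1, PPP].

**Lemma 3.1.** *The complex $C(G)$ is acyclic unless $G$ is odd. If $G$ is odd, its homology is free and concentrated in degree $(n-o(G))/2$. In all cases $\chi(C(G))=(-1)^nb(G)$.*

*Proof.* By (5), it suffices to prove the first two claims for connected $G$. We have $H_p(C(G))=\widetilde H_{p-1}(\mathcal E(G)\setminus\{\emptyset\})$. For even $n$, this poset has a maximum. For odd $n$, it is shellable of dimension $(n-3)/2$. This proves both claims.

Put $c(G)=(-1)^n\chi(C(G))$. Inclusion–exclusion gives
$$\chi(C(G,V))=(-1)^n\sum_{S\subseteq V}c(G[S]).$$
If $G$ is odd and nonempty, then $C(G,V)=0$. Hence $c$ satisfies the recursion defining $b$. ∎

**Proposition 3.2.** *For the polytope $\square_{G,R}$ and every $S\subseteq V$,*
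$$\widetilde H^{i-1}(K_S;\mathbb Z)\cong\bigoplus_{T\subseteq S\cap R}H_{|S|-i}\bigl(C(G[S],T)\bigr).$$

*Proof.* The case $S=\emptyset$ is immediate, so assume $S\neq\emptyset$.

*The fan.* Consider the orthant with sign vector $\epsilon$. Let $G_\epsilon$ be obtained from $G$ by deleting all edges at those vertices $v\notin R$ with $\epsilon_v=-1$. The truncations subdivide this orthant exactly as the positive orthant is subdivided in the fan of $\square_{G_\epsilon}$. Its cones therefore correspond to families of tubes of $G_\epsilon$ in which any two are nested or have disconnected union [DHV; PPP, Proposition 3.2].

For $x\in\mathbb R^V$ and $t>0$, put
$$V_t(x)=\{v\in R:|x_v|>t\}\cup\{v\notin R:x_v>t\}.$$
Then
$$x=\sum_{v\notin R,\ x_v<0}|x_v|(-\mathbf e_v)+\int_0^\infty\sum_{I}\ \sum_{v\in I}\operatorname{sgn}(x_v)\,\mathbf e_v\;dt,$$
where $I$ runs over the components of $G[V_t(x)]$. Any two tubes that occur are nested or have disconnected union. So this formula displays the rays of the smallest cone containing $x$.

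*Removing the coordinates outside $S$.* Let $O$ be the set of $x$ whose smallest cone has a ray in $K_S$. Shrinking the coefficients of the other rays to zero shows that $O\simeq K_S$. By the preceding formula, $x\in O$ if and only if

- $x_v<0$ for some $v\in S\setminus R$, or
- some component of some $G[V_t(x)]$ contains an odd number of elements of $S$.

Multiply the coordinates outside $S$ by $s\in[0,1]$. This removes only vertices outside $S$ from each $V_t(x)$. A component containing an odd number of elements of $S$ may split, but one of its pieces retains that property. Hence $O$ deformation retracts onto $O\cap\mathbb R^S=\mathbb R^S\setminus Z$, where
$$Z=\{x\in\mathbb R^S:\ x_v\ge0\text{ for } v\in S\setminus R,\ \text{ and every } V_t(x)\text{ is even}\}.$$

*Duality.* The barycentric subdivision of $\partial[-1,1]^S$ has the nonzero vectors of $\{0,\pm1\}^S$ as vertices. Its intersection with $Z$ is the full subcomplex $Q$ on those vectors that are nonnegative outside $R$ and whose support is an even set. Alexander duality gives
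$$\widetilde H^{i-1}(K_S;\mathbb Z)\cong\widetilde H_{|S|-i-1}(Q;\mathbb Z).$$

*Splitting the signs.* A $(p-1)$-simplex of $Q$ is a pair $(c,T')$. Here $c=(I_0,\dots,I_p)$ is a basis chain of $C(G[S])$, and $T'\subseteq I_p\cap R$ is the set of negative coordinates. The elements
$$c_T=\sum_{T'\subseteq T}(-1)^{|T'|}(c,T'),\qquad T\subseteq I_p\cap R,$$
form another basis of the augmented chain complex of $Q$.

Let $c'$ be obtained from $c$ by omitting $I_j$. The corresponding face map sends $c_T$ to $c'_T$, unless $j=p$ and $T\not\subseteq I_{p-1}$, in which case it sends $c_T$ to $0$. So the augmented chain complex of $Q$, shifted up by one, is $\bigoplus_{T\subseteq S\cap R}C(G[S],T)$. ∎

For $S=R=V$, the complex $Q$ is the order complex of the nonempty signed even sets. This is the poset whose non-shellability is noted in [PPP, §7].

## 4. The homology of $C(G,T)$

Write $\delta=\delta_G$.

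**Theorem 4.1.** *For every $G$ and every $T\subseteq V$, the group $H_p(C(G,T))$ is free of rank*
$$(-1)^{n-p}\sum_{\substack{U\subseteq T\\ \delta(U)=n-2p}}b(G-U).$$

### 4.1. A partition of the subsets of $T$

Fix an odd integer $N>n$. We use the same $N$ for all induced subgraphs of $G$.

For $U\subseteq V$, form a graph $G^U$ by replacing each vertex outside $U$ with a clique of size $N$. Vertices lying over distinct $u,v\in V$ are adjacent exactly when $uv$ is an edge of $G$. For $W\subseteq V$, the components of the preimage of $W$ are the preimages of the components of $G[W]$, and their sizes have the same parities.

Permutations within a clique are automorphisms of $G^U$. Hence the set of vertices missed by some maximum matching of $G^U$ is the preimage of a set $D(U)\subseteq V$.

A *class* of $(G,T)$ is a nonempty family of the form
$$\mathcal F=\{U\subseteq T: D(U)=D\}.$$
For such a class, let $D_1,\dots,D_r$ be the components of $G[D]$. Let $A$ be the set of vertices outside $D$ with a neighbour in $D$, and put $D_0=V\setminus(D\cup A)$. With $G_j=G[D_j]$, we have
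$$G-A=G_0\sqcup G_1\sqcup\dots\sqcup G_r.$$

**Lemma 4.2.**

(a) *If $U\in\mathcal F$, then $A\subseteq U$ and $\delta(U)=\operatorname{def}(G^U)=r-|A|$.*

(b) *If $U\subseteq U'\subseteq T$, then $\delta(U)\le\delta(U')$. If equality holds, then $D(U')\subseteq D(U)$.*

(c) *We have $\mathcal F=\{A\cup U_0\cup\dots\cup U_r: U_j\in\mathcal F_j\}$, where*
$$\mathcal F_0=\{U_0\subseteq T\cap D_0: G_0^{U_0}\text{ has a perfect matching}\},$$
$$\mathcal F_j=\{U_j\subseteq T\cap D_j: G_j^{U_j}\text{ is factor-critical}\}\qquad(j\ge1).$$

*Proof.* (a) Let $\widetilde A$ be the preimage of $A$. Gallai–Edmonds gives $0\le\operatorname{def}(G^U)=r-|\widetilde A|$. Since $r\le n<N$, the set $\widetilde A$ contains none of the cliques of size $N$. Thus $A\subseteq U$ and $\operatorname{def}(G^U)=r-|A|$.

The sets $D_1,\dots,D_r$ are components of odd size of $G-A$, so $r-|A|\le\delta(U)$. Conversely, for every $U'\subseteq U$,
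$$\operatorname{def}(G^U)\ge o(G^U-U')-|U'|=o(G-U')-|U'|.$$

(b) The inequality holds by definition. The graph $G^U$ arises from $G^{U'}$ by adding $N-1$ vertices over each element of $U'\setminus U$. Since $N-1$ is even, these can be matched among themselves. So a maximum matching of $G^{U'}$ extends to a matching of $G^U$ that misses the same vertices. If the deficiencies agree, the extension is maximum.

(c) Every $U\in\mathcal F$ has the stated form, by (a) and Gallai–Edmonds. Conversely, let $U$ have this form. If $r=0$, then $A=\emptyset$ and $G^U$ has a perfect matching, so $D(U)=\emptyset=D$.

Otherwise, fix $j\ge1$ and a vertex $w$ of $G^U$ over $D_j$. Choose $U^*\in\mathcal F$ and a maximum matching of $G^{U^*}$ that misses a vertex over $D_j$. By Gallai–Edmonds, it gives an injection
$$\phi:A\to\{1,\dots,r\}\setminus\{j\}$$
such that each $u\in A$ has a neighbour in $D_{\phi(u)}$.

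In $G^U$, match each $u\in A$ to a vertex over $D_{\phi(u)}$. By the conditions on $U_0,\dots,U_r$, this extends to a matching that misses exactly $r-|A|$ vertices, including $w$. On the other hand, every matching of $G^U$ misses at least $r-|A|$ vertices over $D$. So our matching is maximum, and maximum matchings miss only vertices over $D$. Since $j$ and $w$ were arbitrary, $D(U)=D$. ∎

By (a), $\delta$ has a constant value $\delta(\mathcal F)$ on each class. Order the classes by increasing $\delta$, then by decreasing $|D|$, breaking remaining ties arbitrarily. By (b), **every initial union of classes is closed under taking subsets**.

Call a class *basic* if $D=\emptyset$, or if $D=V$ and $G$ is connected. These conditions say, respectively, that $G^U$ has a perfect matching and that $G^U$ is factor-critical. The respective values of $\delta$ are $0$ and $1$. By parity there is at most one basic class, and if it exists it comes first in our order.

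Each $\mathcal F_j$ in Lemma 4.2(c) is the basic class of $(G_j,T\cap D_j)$. In particular, it is closed under taking subsets.

### 4.2. A filtered resolution

Fix a field $k$, and tensor all complexes with $k$. Consider the exterior algebra on generators $\xi_v$, $v\in T$, of degree one, with Koszul differential $d\xi_v=1$. Write $\xi_U$ for the monomial indexed by $U$. The tensor product of this algebra with $C(G)$ has the subcomplex
$$M=\bigoplus_{U\subseteq T}\xi_U\otimes C(G-U).$$

Define a chain map $M\to C(G,T)$ to be the quotient map on the summand $U=\emptyset$ and zero on the others. It is a quasi-isomorphism. To see this, filter both sides by the length of the chain $(I_0,\dots,I_p)$. In the associated graded complex of $M$, this chain contributes the Koszul complex on $T\setminus I_p$. That complex is $k$ if $T\subseteq I_p$, and is acyclic otherwise.

Consequently, by (6),
$$H_p(M)=0\quad\text{if }2p>n. \tag{7}$$

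The initial unions of classes define a filtration of $M$ by subcomplexes. Its successive quotients are
$$M(\mathcal F)=\bigoplus_{U\in\mathcal F}\xi_U\otimes C(G-U),$$
where terms of the differential that leave $\mathcal F$ are set to zero.

**Lemma 4.3.** *The homology of $M(\mathcal F)$ is concentrated in degree $(n-\delta(\mathcal F))/2$.*

*Proof.* We use induction on $n$, for all $T$ simultaneously. The case $n=0$ is trivial.

*Non-basic classes.* In this case every $G_j$ has fewer than $n$ vertices. By Lemma 4.2(c), multiplying the exterior factors and applying (5), with the usual Koszul signs, gives a chain map
$$k\xi_A\otimes M(\mathcal F_0)\otimes\dots\otimes M(\mathcal F_r)\longrightarrow M(\mathcal F).$$
Here $M(\mathcal F_j)$ is formed for $(G_j,T\cap D_j)$. The factor $k\xi_A$ has zero differential, because deleting an element of $A$ leaves $\mathcal F$.

Filter both sides by $|U|$. On associated graded complexes the map is a direct sum of shuffle maps, so it is a quasi-isomorphism. By induction and the Künneth theorem, the homology is concentrated in degree
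$$|A|+\frac{|D_0|}{2}+\sum_{j=1}^r\frac{|D_j|-1}{2}=\frac{n-(r-|A|)}2,$$
as required.

*The basic class.* Suppose that $\mathcal F$ is basic. Then $M(\mathcal F)$ is a subcomplex of $M$, and the quotient is filtered by the complexes of the non-basic classes. By the case just proved, the quotient has no homology in degrees above $n/2$. The exact sequence
$$H_{p+1}(M/M(\mathcal F))\to H_p(M(\mathcal F))\to H_p(M)$$
and (7) give $H_p(M(\mathcal F))=0$ for $2p>n$.

Now filter $M(\mathcal F)$ by $|U|$. By Lemma 3.1, the piece $\xi_U\otimes C(G-U)$ can have homology only in the degree $p$ satisfying
$$n-2p=o(G-U)-|U|.$$
The right side is at most $\delta(\mathcal F)$. Thus $H_p(M(\mathcal F))\ne0$ forces $0\le n-2p\le\delta(\mathcal F)$. Since $\delta(\mathcal F)\le1$ and $\delta(\mathcal F)\equiv n\pmod 2$, we get $n-2p=\delta(\mathcal F)$. ∎

*Proof of Theorem 4.1.* Add the classes one at a time. The degrees $(n-\delta(\mathcal F))/2$ are nonincreasing. So when the new quotient has its homology in degree $p$, the subcomplex already built has homology only in degrees at least $p$. The connecting homomorphism lands in degree $p-1$ and therefore vanishes. Hence
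$$H_p(C(G,T);k)\cong\bigoplus_{\delta(\mathcal F)=n-2p}H_p(M(\mathcal F)).$$
For each class in this sum, Lemmas 4.3 and 3.1 give
$$\dim_k H_p(M(\mathcal F))=(-1)^p\sum_{U\in\mathcal F}(-1)^{|U|}\chi(C(G-U))=(-1)^{n-p}\sum_{U\in\mathcal F}b(G-U).$$
This proves the formula over every field. Since the dimensions do not depend on $k$, the integral homology is free. ∎

*Proof of Theorem A.* Combine (3), Proposition 3.2, and Theorem 4.1 applied to $G[S]$ with $p=|S|-i$. A fixed $U\subseteq S\cap R$ lies in exactly $2^{|S\cap R|-|U|}$ subsets $T$ of $S\cap R$. This gives the formula for $\beta^i$.

The same results show that every $K_S$ has torsion-free cohomology. So the torsion of $H^i(X_{G,R};\mathbb Z)$ is $(\mathbb Z/2)^{\tau_i}$ for some $\tau_i$, and $\tau_0=0$. Universal coefficients give $h_i=\beta^i+\tau_i+\tau_{i+1}$. ∎

## 5. Consequences of Theorem A

**Corollary 5.1.** *If $G$ has no induced $K_{1,3}$, for example if $G$ is a line graph, then*
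$$\beta^i(X_{G,R})=\sum_{|S|+o(G[S])=2i}\ \Bigl|\sum_{U\subseteq S\cap R}2^{|S\cap R|-|U|}\,b(G[S\setminus U])\Bigr|.$$

*Proof.* By a theorem of Sumner and Las Vergnas, a connected graph with no induced $K_{1,3}$ has a matching missing at most one vertex; see [Su]. Hence, for all $U\subseteq S$,
$$o(G[S])\le\delta_{G[S]}(U)\le\operatorname{def}(G[S])=o(G[S]).$$
So each $S$ contributes to only one degree in Theorem A. Its contribution is a rank, and is therefore nonnegative. ∎

**Example 5.2 (stars in type B).** Let $G=K_{1,m}$ and $R=V$. Define the Springer numbers by
$$\sum_j s_j\frac{x^j}{j!}=\frac{\cos x+\sin x}{\cos 2x}.$$
Write $\sec x=\sum_l\sigma_lx^{2l}/(2l)!$, so that $b(K_{1,2l})=(-1)^{l+1}\sigma_l$ by [PPP, §6].

The sets $S$ avoiding the centre contribute $(1+t)^m$ to the Poincaré polynomial. Now let $S$ consist of the centre and $j$ leaves.

- The sets $U$ containing the centre have $\delta=|j-1|$. Together they contribute $(-1)^j(-t)^{\max(j,1)}$.
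- The other sets $U$ have $\delta\le1$. Together they contribute
$$(-t)^{\lfloor j/2\rfloor+1}\sum_l\binom j{2l}2^{2l+1}(-1)^{l+1}\sigma_l=2s_j\,t^{\lfloor j/2\rfloor+1}.$$

The Poincaré polynomial is therefore
$$2(1+t)^m-1-t+2\sum_{j=0}^m\binom mj s_j\,t^{\lfloor j/2\rfloor+1}.$$
For the non-shellable example $K_{1,4}$ of [PPP], it is $1+17t+136t^2+122t^3+2t^4$.

We will need the following nonvanishing statement.

**Lemma 5.3.** *If $G$ is even, then $a(G)\ne0$. If $G$ is odd, then $b(G)\ne0$.*

*Proof.* We may assume that $G$ is connected, and the cases $n\le2$ are clear. Up to sign, the number in question is the rank of the top reduced homology of the proper part of the shellable poset $\mathcal E(G)\cup\{V\}$. For $b$ this is Lemma 3.1. For $a$ it holds because the defining recursion is that of the Möbius function.

Let $[I,J]$ be an interval of length two in this poset. Join $u,v\in J\setminus I$ if they lie in the same component of $G[I\cup\{u,v\}]$. This is equivalent to $I\cup\{u,v\}$ being even. The components of the resulting graph are the nonempty intersections of $J\setminus I$ with components of $G[J]$. So it is an even graph on four vertices or a connected graph on three vertices, and it has at least two edges.

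Thus every codimension-one face of the order complex lies in at least two facets. The last facet of a shelling is then attached along its whole boundary, so the top homology is nonzero. ∎

**Corollary 5.4.** *For every $R$, the largest $i$ with $\beta^i(X_{G,R})\ne0$ is $n-\nu(G)$, where $\nu$ is the matching number.*

*Proof.* We have $\delta_{G[S]}(U)\le |S|-2\nu(G[S])$. So every term of Theorem A has $i\le|S|-\nu(G[S])\le n-\nu(G)$.

By Gallai–Edmonds, some set $U$ satisfies $o(G-U)-|U|=n-2\nu(G)$. Choose an inclusion-maximal one. Then $G-U$ is odd, since otherwise we could add to $U$ a vertex from a component of even size. By Lemmas 3.1 and 5.3, the summand $S=V\setminus U$, $T=\emptyset$ in Proposition 3.2 is nonzero for $i=n-\nu(G)$. ∎

## 6. Cohomology rings

All cohomology in this section has coefficients in $\Lambda$. It is free by Theorem A and (4), so the Künneth formula applies.

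### 6.1. Proof of Theorem B

Put $X_G=X^{\mathbb R}(\square_G)$ and $H_S=H_S(X_G)$. By Proposition 3.2 and Lemma 3.1, $H_S$ is free of rank $|b(G[S])|$. When nonzero, it lies in degree $(|S|+\kappa(G[S]))/2$.

The facet of $\square_G$ with normal $-\mathbf e_v$ is $\square_{G-v}$. The description of the fan in §3 also shows that forgetting $x_v$ maps each cone into a cone of the fan of $\square_{G-v}$: a tube $I$ is replaced by the components of $G[I\setminus\{v\}]$. Iterating, we obtain $\{\pm1\}^V$-equivariant maps
$$X_{G[S]}\xrightarrow{\ \iota_S\ }X_G\xrightarrow{\ \pi_S\ }X_{G[S]},\qquad \pi_S\iota_S=\mathrm{id}.$$
The map $\pi_S^*:H_S(X_{G[S]})\to H_S$ is a split injection between free modules of equal finite rank. It is therefore an isomorphism, with inverse $\iota_S^*$.

If $I_1,\dots,I_r$ are the components of $G[S]$, then $X_{G[S]}=\prod_j X_{G[I_j]}$. By Künneth, multiplication is an isomorphism
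$$H_{I_1}\otimes\dots\otimes H_{I_r}\longrightarrow H_S. \tag{8}$$

Now let $I,J$ be tubes of odd size whose union is a tube. We claim that $H_IH_J=0$.

If $I$ and $J$ are disjoint, then $I\cup J$ is a tube of even size, so $H_IH_J\subseteq H_{I\cup J}=0$.

Otherwise, choose $v\in I\cap J$ and put $S=I\ominus J$. The sign change at $v$ acts trivially on $X_{G[S]}$ and by $-1$ on $H_I$. Hence $\iota_S^*H_I=0$. But $H_IH_J\subseteq H_S$, and $\iota_S^*$ is injective on $H_S$. This proves the claim.

Choose a basis $(y_{I,j})_j$ of $H_I$ for each tube $I$ of odd size. By the claim, this defines a homomorphism from the algebra presented in Theorem B to $H^*(X_G)$. That algebra has a basis of monomials $y_{I_1,j_1}\cdots y_{I_r,j_r}$, where $I_1,\dots,I_r$ are the components of an odd set. By (8), these monomials map to a basis. ∎

### 6.2. Proof of Theorem C

**1 implies 2.** Let $G=(V,E)$ be a forest, and choose a root in each component. For $J\subseteq E$, put $Y_J=X^{\mathbb R}(\triangle_{(V,J)})$. We use the standard realization [Po]
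$$\triangle_G=\sum_{I\text{ a tube}}\operatorname{conv}\{\mathbf e_v:v\in I\}.$$
Its inner normal fan lies in the quotient of $\mathbb R^V$ by the indicator vectors of the components. The rays are spanned by the indicator vectors $\mathbf 1_I$ of the remaining tubes.

*Step 1: commuting retractions.* For an edge $e$ with child endpoint $c$ and parent endpoint $p$, let $I_e$ consist of $c$ and its descendants. Any two sets $I_e$ are nested or have disconnected union, so the vectors $\mathbf 1_{I_e}$ span a maximal cone. The dual basis consists of the functions $x_c-x_p$. This cone gives a dense chart $\mathbb R^E\subseteq Y_E$ with coordinates $z_c/z_p$, where the $z_v$ are the torus coordinates. The inherited parent–child relation gives a chart $\mathbb R^J\subseteq Y_J$ in the same way.

Since $\triangle_{(V,J)}$ is a Minkowski summand of $\triangle_G$, there is a toric map $\pi_J:Y_E\to Y_J$. In these charts it is the coordinate projection.

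Consider the face of $\triangle_G$ minimizing $\mathbf 1_{I_e}$. In its Minkowski decomposition, the simplex on a tube $I$ containing both ends of $e$ is replaced by the simplex on $I\setminus I_e$, which is a tube of $G-e$. The other simplices are unchanged. So this face has the normal fan of $\triangle_{G-e}$. Iterating gives maps $\iota_J:Y_J\to Y_E$ that are the coordinate inclusions in our charts.

By density of the charts, $\pi_J\iota_J=\mathrm{id}$, and the maps $r_J=\iota_J\pi_J$ satisfy $r_Jr_{J'}=r_{J\cap J'}$. All these maps are $\{\pm1\}^V$-equivariant.

*Step 2: decomposition.* The operators $q_e=r^*_{E\setminus\{e\}}$ are commuting idempotents. Hence $H^*(Y_E)=\bigoplus_{J\subseteq E}W_J$, where
$$W_J=\{\alpha:\ q_e\alpha=0\text{ for }e\in J,\quad q_e\alpha=\alpha\text{ for }e\notin J\}.$$
The map $\pi_J^*$ identifies $H^*(Y_J)$, with its own decomposition, with $\bigoplus_{J'\subseteq J}W_{J'}$.

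Let $J_1,\dots,J_r$ be the components of $L(G)[J]$. Then $Y_J=\prod_l Y_{J_l}$, compatibly with the retractions. So multiplication is an isomorphism
$$W_{J_1}\otimes\dots\otimes W_{J_r}\longrightarrow W_J. \tag{9}$$

Applying (1) and (2) to the forest $(V,J)$ gives
$$\sum_{J'\subseteq J}\operatorname{rank}W_{J'}=\sum_{J'\subseteq J}|b(L(G)[J'])|.$$
By induction on $|J|$, the free module $W_J$ has rank $|b(L(G)[J])|$.

*Step 3: degrees and relations.* Let $V(J)$ be the set of endpoints of edges in $J$. We claim that
$$W_J\subseteq H_{V(J)}(Y_E).$$
Since $W_J$ is invariant under $\{\pm1\}^V$, it suffices to show that $W_J\cap H_S(Y_E)\neq0$ implies $S=V(J)$.

A sign change at a vertex outside $V(J)$ acts trivially on $Y_J$, so $S\subseteq V(J)$.

For the reverse inclusion, let $E(S)$ be the edge set of $G[S]$. By (4), the modules $H_S(Y_{E(S)})$ and $H_S(Y_E)$ have equal rank. The split injection $\pi_{E(S)}^*$ between them is therefore onto. Thus $H_S(Y_E)\subseteq\bigoplus_{J'\subseteq E(S)}W_{J'}$. This forces $J\subseteq E(S)$, so $V(J)\subseteq S$. The claim follows.

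If $J$ is a tube of $L(G)$, then $|V(J)|=|J|+1$. By the claim and (4), $W_J$ lies in degree $(|J|+1)/2$.

If $J$, $J'$ and $J\cup J'$ are all tubes of $L(G)$, then $V(J)$ meets $V(J')$. The product $W_JW_{J'}$ lies in $H_{V(J)\ominus V(J')}(Y_E)$, in degree
$$\frac{|V(J)|+|V(J')|}{2}>\frac{|V(J)\ominus V(J')|}{2}.$$
It therefore vanishes by (4).

Together with (9) and the ranks from Step 2, this shows, exactly as in §6.1, that $H^*(Y_E)$ has the presentation of Theorem B for $L(G)$.

**2 implies 3.** This is clear.

**3 implies 1.** Both Poincaré polynomials are multiplicative over the components of $G$. By (2), we may cancel the components that are trees. Suppose that some components remain.

Let $H$ be a remaining component, with $m$ vertices and $m'\ge m$ edges. By (4), the Poincaré polynomial of $X^{\mathbb R}(\triangle_H)$ has degree at most $\lfloor m/2\rfloor$. By Corollary 5.4, that of $X^{\mathbb R}(\square_{L(H)})$ has degree at least $\lceil m'/2\rceil$. Equality of the total degrees forces $m'=m$, with $m$ even, for every remaining $H$.

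Each $X^{\mathbb R}(\triangle_H)$ is then a closed manifold of odd dimension $m-1$, so its Euler characteristic is zero. However, [PPP, Corollary 4.8] states that $\chi(X^{\mathbb R}(\square_{L(H)}))=a(L(H))$. This is nonzero by Lemma 5.3, since $L(H)$ is connected of even size. So one product of Poincaré polynomials vanishes at $-1$ and the other does not, a contradiction. ∎
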